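# A 60 GeV di-photon resonance with general couplings to γ and Z: bounds from hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hadronic production of a 60 GeV resonance R that interacts only with photons and Z bosons is considered for arbitrary couplings. The annihilation rate is shown to lie between two optimal multiples of the e⁺e⁻ rate at the same energy. The fiducial di-photon rate at the LHC is bounded from below by the measured Drell–Yan rate, without parton distributions or simulation. Published data then give $|g_{zz2}|\sqrt{Br(R\to\gamma\gamma)}<0.05$ for the derivative RZZ coupling, whatever the other couplings are. The model-independent LEP limit gives 0.2–0.3.

## INTRODUCTION

In 1992–93 the LEP experiments reported a few $f\bar f\gamma\gamma$ events with photon-pair masses close to 60 GeV (see [1]). Litvin, Slabospitsky and Shvorob [2] described them by a spinless resonance R with general Rγγ, RγZ and RZZ vertices. With couplings taken from e⁺e⁻ data, they found 0.076 pb for $p\bar p\to l^+l^-\gamma\gamma X$ and 0.42 pb for $p\bar p\to\nu\bar\nu\gamma\gamma X$ at 1.8 TeV. They concluded that a hadron collider could tighten the LEP constraints.

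Later data did not confirm the resonance. OPAL [3] set a model-independent limit on its associated production at 206 GeV. The combined LEP limit [4] is stronger, but assumes the Standard Model form of the ZZ vertex. Other operators have been constrained with LEP and LHC Run 1 data [5,6].

At the LHC this mass region was bounded in [7] from inclusive di-photon spectra, and then searched by ATLAS [8] and CMS [9]. Those results were interpreted in terms of gluon fusion, which is absent here. We know of no LHC limit on the general vertices of [2] at this mass.

In this paper we replace the single-point prediction of [2] by inequalities valid for all couplings, and use them to obtain such a limit. Three ingredients are borrowed:

- Associated production shares its parton luminosity and main QCD corrections with the Drell–Yan process [10].
- Neutral-boson rates split into up-type and down-type luminosities [11].
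- Derivative couplings are best tested in the high-energy tail [12].

To our knowledge, the optimal bounds (9), the acceptance inequality (14) and the resulting limit (20) are new.

Section 1 contains the model and the LEP bounds. Section 2 relates the hadronic cross-section to the e⁺e⁻ and Drell–Yan ones. Section 3 treats the experimental cuts and the LHC data.

## 1. THE MODEL AND THE LEP BOUNDS

Let $m=60$ GeV and $M=91.19$ GeV be the R and Z masses. The vertices of [2] that enter $f\bar f\to\gamma^*(Z^*)\to RZ$ are

$$
\begin{aligned}
RZZ:&\quad g_{zz1}M\,(V_1V_2)+\frac{g_{zz2}}{m}(k_1V_2)(k_2V_1)+\frac{g_{zz3}}{m}\,\varepsilon(k_1,k_2,V_1,V_2),\\
R\gamma Z:&\quad \frac{g_{\gamma z1}}{m}\big[(k_1k_2)(eV)-(k_1V)(k_2e)\big]+\frac{g_{\gamma z2}}{m}\,\varepsilon(k_1,k_2,e,V).
\end{aligned}\tag{1}
$$

Here $k_i$ are the outgoing boson momenta, $e$ and $V$ are polarization vectors, and the couplings are real. All R cross-sections below include the decay to photons, so we use

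$$g_i=g_{zzi}\sqrt{Br(R\to\gamma\gamma)}.$$

The values quoted in [2] are $g_1\le0.220\pm0.1$, $|g_2|\le0.571\pm1.1$ and $g_3\simeq0\pm1.6$.

We work at tree level with massless fermions and narrow R and Z. We take $\alpha=1/128$ and $s_W^2=1-c_W^2=0.231$.

Let $Q$ be the RZ invariant mass. In the RZ rest frame the Z has momentum and energy

$$p=\frac{\sqrt{[Q^2-(M+m)^2][Q^2-(M-m)^2]}}{2Q},\qquad E=\frac{Q^2+M^2-m^2}{2Q}.$$

Put $k_1=-(Q,0,0,0)$ and $k_2=(E,0,0,p)$. The longitudinal polarizations are $V_1=(0,0,0,1)$ and $V_2=(p,0,0,E)/M$. Inserting these and the circular polarizations into the RZZ vertex gives the helicity amplitudes (cf. [13])

$$H_0=-g_1E+g_2\frac{Qp^2}{mM},\qquad H_\pm=-g_1M\pm i g_3\frac{Qp}{m}.\tag{2}$$

Consider a fermion of charge $e_f$, chirality $j=L,R$ and Z coupling $z_j=T_j-e_fs_W^2$. Its full amplitude is proportional to $B_h^j=z_jH_h+e_fG_h$, where $G_h$ is the photon-exchange term. The cross-section for Z helicity $h$ is

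$$\sigma_f^h=\frac{\alpha\,p\,\big(|B_h^L|^2+|B_h^R|^2\big)}{12N_f\,s_W^2c_W^2\,Q\,(Q^2-M^2)^2},\tag{3}$$

with $N_f=1$ for leptons and $N_f=3$ for quarks. If $g_1^2=4\pi\alpha/(s_W^2c_W^2)$ and the other couplings vanish, the sum over $h$ is the usual Higgs-strahlung formula.

The photon term cancels in the difference $B_h^L-B_h^R=\pm H_h/2$. Since $|B^L|^2+|B^R|^2\ge|B^L-B^R|^2/2$, we have for any RγZ couplings

$$\sigma_f^h\ \ge\ \frac{\alpha\,p\,|H_h|^2}{96N_f\,s_W^2c_W^2\,Q\,(Q^2-M^2)^2}.\tag{4}$$

For real couplings $B_-^j=(B_+^j)^*$, so there is no forward–backward asymmetry. Let $z$ be the cosine of the angle between R and the beam in the RZ frame. Its distributions for longitudinal and transverse Z are

$$w_0(z)=\tfrac34(1-z^2),\qquad w_T(z)=\tfrac38(1+z^2).\tag{5}$$

At $Q=206$ GeV we have $p=69.15$ GeV and $E=114.45$ GeV, and (4) becomes

$$\sigma_e\ \ge\ \big[1529\,(g_1-0.693\,g_2)^2+932\,g_2^2+5790\,g_3^2\big]\ \text{fb}.\tag{6}$$

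At this energy OPAL [3] gives 95% CL limits of 25–60 fb on $\sigma(e^+e^-\to XY)\,Br(X\to\gamma\gamma)\,Br(Y\to f\bar f)$, for a scalar X of mass 10–180 GeV. Taking 60 fb and $Br(Z\to q\bar q)=0.70$ gives $\sigma_e<86$ fb, and hence

$$|g_1|<0.238+0.70\,|g_2|,\qquad |g_2|<0.304,\qquad |g_3|<0.122.\tag{7}$$

The most favourable value, 25 fb, would give $|g_2|<0.20$.

The central values of [2] are thus already excluded by LEP. For those values the $g_2^2$ term dominates (6), contributing 540 fb against 74 fb from $g_1^2$. By (2), its share grows with $Q$. We therefore concentrate on $g_2$.

## 2. CROSS-SECTION OF R PRODUCTION IN HADRON COLLISIONS

In the parton model, a system X produced by $q\bar q$ annihilation has

$$\frac{d\sigma_X}{dQ\,dy}=\sum_q L_q(Q,y)\,\sigma_q(Q),\qquad L_q\ge0,\tag{8}$$

where $y$ is the rapidity of X. Let $L(Q)=\sum_q\int L_q\,dy$, and let $\xi\in[0,1]$ be the up-type share of $L$.

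For any final state X produced through one virtual γ or Z,

$$\frac{\lambda_-}{3}\,L\,\sigma_e(Q)\ \le\ \frac{d\sigma_X}{dQ}\ \le\ \frac{\lambda_+}{3}\,L\,\sigma_e(Q),\qquad \lambda_\pm(\xi)=\frac{7\pm\sqrt{4+9(2-\xi)^2}}{9}.\tag{9}$$

This holds for any spin of R and any form factors, and for off-shell fermion pairs in X. Neither constant can be improved.

To prove (9), note that both neutral couplings of a chiral fermion are linear in its weak isospin and hypercharge, $n=(T,Y)$ with $Y=e_f-T$. The amplitude is therefore $T\mathcal A+Y\mathcal B$, with $\mathcal A$ and $\mathcal B$ independent of flavour.

The two chiralities differ only in the spin projection of the virtual boson, and this does not affect the rate integrated over orientations. Let $S\ge0$ be the real part of the Gram matrix of $\mathcal A,\mathcal B$, with flux and phase space included. Then

$$\sigma_f=\frac{1}{N_f}\,\mathrm{tr}(SC_f),\qquad C_f=\sum_{j=L,R}n_jn_j^{\mathsf T},$$

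$$C_e=\frac14\begin{pmatrix}1&1\\1&5\end{pmatrix},\qquad C_u=\frac1{36}\begin{pmatrix}9&3\\3&17\end{pmatrix},\qquad C_d=\frac1{36}\begin{pmatrix}9&-3\\-3&5\end{pmatrix}.$$

For $C=\xi C_u+(1-\xi)C_d$, the equation $\det(C-\lambda C_e)=0$ reads

$$9\lambda^2-14\lambda+1+4\xi-\xi^2=0.$$

Its roots are $\lambda_\pm$. Since $C_e$ is positive definite, $\lambda_-C_e\le C\le\lambda_+C_e$ as quadratic forms. Taking the trace with $S$ gives (9).

For optimality, take $X=RZ$ and keep only $g_{zz3}$ and $g_{\gamma z2}$ in (1). These vertices have the same tensor structure, so $S=bb^{\mathsf T}$ for a real vector $b$. The γ and Z charges are independent linear forms in $n$, so $b$ can point in any direction. Choosing $(C-\lambda_\pm C_e)b=0$ gives equality in (9).

The luminosity can now be eliminated in favour of the Drell–Yan rate. With $\sigma_0=4\pi\alpha^2/(3Q^2)$ and $\chi=Q^2/(Q^2-M^2)\ge1$,

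$$\sigma_q^{DY}=\frac{\sigma_0}{3}K_q,\qquad K_q=\frac14\sum_{i,j=L,R}\Big(e_qe_\mu+\chi\,\frac{z_i^qz_j^\mu}{s_W^2c_W^2}\Big)^2.$$

Numerically,

$$K_u=0.4444+0.0137\chi+0.1429\chi^2,\qquad K_d=0.1111+0.0123\chi+0.1841\chi^2.\tag{10}$$

Apply (9) to each flavour, with $\lambda_+(1)<1.179$ and $\lambda_+(0)<1.481$. For any hadron beams and any $Q$ above the Z peak,

$$\frac{d\sigma_X}{dQ}\ \le\ 4.82\,\frac{\sigma_e(Q)}{\sigma_0}\,\frac{d\sigma_{DY}}{dQ}.\tag{11}$$

For example, $\sigma_0=2.35$ pb at 206 GeV. Near this mass, the OPAL limit therefore allows fewer than one $RZ\to\gamma\gamma\,\mu^+\mu^-$ event per 160 Drell–Yan muon pairs, at the Tevatron or the LHC.

In the other direction, (10) gives $K_q\le0.601\chi^2$. Dividing (4) by $\sigma_q^{DY}$, we find for every flavour

$$\frac{\sigma_q^h}{\sigma_q^{DY}}\ \ge\ \frac{p\,|H_h|^2}{0.601\cdot128\pi\alpha\,s_W^2c_W^2\,Q^3}\ \ge\ 2.98\,\frac{p\,|H_h|^2}{Q^3}.\tag{12}$$

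## 3. BOUNDS FROM THE LHC DATA

The ATLAS search [8] at 13 TeV places no requirement on the system recoiling against the photons, so all Z decays contribute. Its 95% CL limits on the fiducial cross-section lie between 4 and 17 fb for masses of 10–70 GeV. We use the weakest value, 17 fb. For the Drell–Yan rate we use the CMS muon pairs [14] at the same energy. The cuts are listed in Table 1.

| | Photons [8] | Muons [14] |
|---|---|---|
| Transverse momentum of each particle | > 22 GeV | > 53 GeV |
| Absolute pseudorapidity | < 2.37 | < 2.4 |
| Transverse momentum of the pair | > 50 GeV | — |
| Isolation cone ΔR | 0.2 | 0.3 |

**Table 1.** Cuts of the two analyses.

Both muons of a pair with rapidity $y$ have $|\eta|<2.4$ with probability

$$D(y)=\frac{3t+t^3}{4},\qquad t=\tanh(2.4-|y|),\tag{13}$$

and $D=0$ for $|y|\ge2.4$. Let $A_0$ and $A_T$ be the probabilities, for longitudinal and transverse Z, that the photons pass the kinematic cuts and are separated by $\Delta R>0.2$. We claim that **at every rapidity**, for $400\le Q\le1300$ GeV,

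$$A_0(Q,y)\ge0.94\,a(Q)\,D(y),\qquad A_T(Q,y)\ge0.70\,a(Q)\,D(y).\tag{14}$$

For $Q\le1200$ GeV the function $a$ is

$$a=\frac{c_1+\min(c_1,c_2)}{2},\qquad c_1=\frac{p_T-44\ \text{GeV}}{m_T},\qquad c_2=\frac{v-0.85}{1-0.85\,v},\tag{15}$$

where $m_T^2=m^2+p_T^2$ and $v=p_T/m_T$, all evaluated at $p_T=0.6p$. For $1200<Q\le1300$ GeV we put $a=0.46$.

In the proof we may take $0\le y<2.4$. We count only events with $|z|\le0.8$. For these, R has $p_T\ge0.6p>110$ GeV, so the cut on the pair is passed.

*(a) Decay angles.* Boost along the beam until R moves along a transverse axis $x$. Call the photon with positive momentum along the beam the forward one. Let $c$ be the cosine of its angle to the $x$ axis in the R rest frame. Since R is spinless, $c$ is uniform on $[-1,1]$.

The photons have energies $(m_T\pm p_Tc)/2$ and $x$-momenta $(p_T\pm m_Tc)/2$. Both therefore pass the 22 GeV cut if $|c|<c_1$.

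The angle $\psi$ between the forward photon and R obeys $\cos\psi=(v+c)/(1+vc)$. This is at least 0.85 if $c\ge-c_2$. Then $\tanh(\eta-y_R)\le\sin\psi$, where $y_R$ is the rapidity of R, gives

$$0\le\eta-y_R<0.586.$$

The other photon has longitudinal momentum at most $m/2$ in modulus, so

$$0\le y_R-\eta\le\operatorname{arsinh}(30/22)<1.117.$$

The two conditions on $c$ hold together with the probability in (15), evaluated at the actual $p_T$. This probability increases with $p_T$, so it is at least its value at $0.6p$.

*(b) Photon separation.* If $\Delta R\le0.2$, then

$$m^2=2E_{T1}E_{T2}(\cosh\Delta\eta-\cos\Delta\phi)\le2E_{T1}E_{T2}(\cosh0.2-1).$$

Also $4E_{T1}E_{T2}\le m_T^2-p_T^2c^2$. Together these require $p_T\sqrt{1-c^2}>595.9$ GeV.

This is impossible for $Q\le1200$ GeV, where $p<595.1$ GeV. For $Q\le1300$ GeV we have $p<645.5$ GeV, and it requires $|c|<0.39$. Expression (15) exceeds 0.85 above 1200 GeV, so a probability of at least 0.46 remains.

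*(c) Production angle.* We have $y_R=y+\operatorname{artanh}(\beta z)$, where $\beta=p/\sqrt{p^2+m^2}>0.95$. Thus $y_R>-1.1$, and both photons have $\eta>-2.37$. By (a), the upper cut is passed if

$$\operatorname{artanh}(\beta z)\le(2.4-y)-0.616.$$

Put $\tau=0.55>\tanh0.616$. It then suffices that

$$\beta z\le\zeta\equiv\frac{t-\tau}{1-\tau t}.$$

Let $\bar z=\zeta$ for $\zeta\ge0$ and $\bar z=\zeta/0.95$ for $\zeta<0$, so that $\bar z>-0.58$. All $z$ between $-0.8$ and $\min(\bar z,0.8)$ are accepted. By (5), their probability is

$$P=\tfrac12\big[W(0.8)+W(\min(\bar z,0.8))\big],\qquad W_0=\frac{3z-z^3}{2},\quad W_T=\frac{3z+z^3}{4}.$$

*(d) Comparison with the muons.* It remains to show that $P_0\ge0.94D$ and $P_T\ge0.70D$. For $\bar z\ge0.8$ this follows from $P_0=0.944$, $P_T=0.728$ and $D\le1$. Otherwise we use

$$\frac{dD}{d\zeta}=\frac34\,\frac{(1+t^2)(1-\tau t)^2}{1-\tau^2}.$$

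The $t$-derivative of this expression has the sign of $t-\tau-2\tau t^2$, which is negative because $8\tau^2>1$. So $D$ is concave in $\zeta$ and lies below its tangent at $\zeta=0$:

$$D\le0.455+0.682\,\zeta.$$

Write $u=|\bar z|$. For $0\le\bar z\le0.8$ this gives

$$2(P_0-0.94D)\ge0.088+0.217u-0.5u^3,\qquad 2(P_T-0.70D)\ge0.091-0.205u+0.25u^3.$$

For $-0.58<\bar z<0$ it gives

$$2(P_0-0.94D)\ge0.088-0.284u+0.5u^3,\qquad 2(P_T-0.70D)\ge0.091+0.155u-0.25u^3.$$

On their intervals these four cubics are smallest at $u=0.8$, $0.523$, $0.435$ and $0$ respectively. Each minimum exceeds 0.005. This proves (14).

Because (14) holds at each $y$, it can be integrated against the unknown luminosities in (8). Combining it with (12), we obtain

$$\sigma_{fid}\ \ge\ 2.98\,\epsilon\int_{400}^{1300}\!dQ\;\frac{d\sigma_{DY}^{|\eta|<2.4}}{dQ}\;\frac{a\,p}{Q^3}\Big[0.94\,H_0^2+0.70\big(|H_+|^2+|H_-|^2\big)\Big].\tag{16}$$

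Other production mechanisms only add to the left side.

The factor $\epsilon$ is the efficiency of isolating the photons from the rest of the event. It is an input that we do not calculate. We assume $\epsilon=0.8$, the lower end of the 80–90% that ATLAS quotes for its signal samples.

To evaluate (16), put $\rho=Qp^2/(mME)$ and $[x]_+=\max(x,0)$. From (2),

$$\frac{pH_0^2}{Q^3}\ge\frac{p^5}{Qm^2M^2}\Big[|g_2|-\frac{|g_1|}{\rho}\Big]_+^2,\qquad \frac{p\,(|H_+|^2+|H_-|^2)}{Q^3}\ge\frac{2p^3}{Qm^2}\,g_3^2.$$

The functions $\rho$, $p^5/Q$ and $p^3/Q$ increase with $Q$, and so does $a$ up to 1200 GeV. Between 900 and 1200 GeV, $p^5/Q$ grows by a factor 3.27 and $p^3/Q$ by 1.81. Both factors exceed $a(900)/0.46<1.69$, which compensates for the drop of $a$ above 1200 GeV.

In each bin of Table 2 we may therefore evaluate all weights at the lower edge. No assumption on the spectrum inside a bin is needed. The result is

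$$\frac{\sigma_{fid}}{\epsilon}\ \ge\ \sum_b\Big\{U_b\Big[|g_2|-\frac{|g_1|}{\rho_b}\Big]_+^2+U'_b\,g_3^2\Big\},\tag{17}$$

$$U_b=0.94\cdot2.98\,\frac{a\,p^5}{Qm^2M^2}\,\sigma_b,\qquad U'_b=0.70\cdot2.98\,\frac{2a\,p^3}{Qm^2}\,\sigma_b,\tag{18}$$

where $\sigma_b$ is the Drell–Yan cross-section with $|\eta|<2.4$ in bin $b$.

We take $\sigma_b$ from Table 3 of [14]. The non-Drell–Yan backgrounds are subtracted from the observed yield, and the difference is lowered by two standard deviations and divided by 36.3 fb⁻¹. We do not correct for the muon $p_T$ cut or for the selection efficiency (93% at 1 TeV). Both corrections would strengthen the bound.

| Mass bin, GeV | 400–600 | 600–900 | 900–1300 |
|---|---|---|---|
| Observed muon pairs | 5912 | 1311 | 244 |
| After background subtraction | 3962 ± 179 | 951 ± 48 | 196 ± 17 |
| $\sigma_b$ used, fb | 99 | 23.5 | 4.46 |
| $p$, GeV | 184.6 | 289.9 | 443.3 |
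| $\rho_b$ | 12.1 | 30.3 | 71.4 |
| $a$ | 0.322 | 0.595 | 0.774 |
| $U_b$, fb | 1590 | 4460 | 6140 |
| $U'_b$, fb | 580 | 657 | 387 |

**Table 2.** Drell–Yan input and the coefficients of (17), rounded down.

For the central couplings of [2], inequality (17) gives $\sigma_{fid}>3.1$ pb, which is 180 times the ATLAS limit.

For general couplings, we insert the bound (7) on $|g_1|$ and $\sigma_{fid}/\epsilon<21.25$ fb:

$$\sum_bU_b\Big[|g_2|-\frac{0.238+0.70\,|g_2|}{\rho_b}\Big]_+^2+(1624\ \text{fb})\,g_3^2\ <\ 21.25\ \text{fb}.\tag{19}$$

The sum is non-decreasing in $|g_2|$. At $|g_2|=0.05$ it equals $1.20+7.49+13.09=21.78$ fb. Therefore

$$\boxed{\,|g_{zz2}|\sqrt{Br(R\to\gamma\gamma)}<0.05\,}\tag{20}$$

for all values and signs of the other couplings. Any point violating (20) is excluded by at least one of the 95% CL limits [3,8]. Inequality (19) also gives $|g_3|<0.115$. If $g_1=0$, the LHC data alone give $|g_2|<0.042$.

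By (6), an e⁺e⁻ experiment at 206 GeV would need a sensitivity of about 2.3 fb to match (20). This is 0.3% of the Standard Model Higgs-strahlung rate at this mass. It amounts to six or seven events, before any selection, in the roughly 2.8 fb⁻¹ collected by all four experiments at LEP2. We have not recast the combination [4] for the vertices (1).

Two qualifications apply to (20).

First, (16) is proved with Born kinematics, the approximation also used in [2]. The measured Drell–Yan rate supplies the QCD normalization. We neglect the effect of QCD recoil on the acceptance, electroweak corrections, photon-induced muon pairs and migration between mass bins. If these effects and an error in $\epsilon$ together halved the right side of (16), the limit would become 0.068.

Second, the couplings are taken to be constant, as in [2], up to 1.3 TeV. If they are trusted only up to 900 or 600 GeV, dropping the higher bins from (19) gives $|g_2|<0.073$ or $0.144$. Both remain stronger than (7).

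The production process itself stays perturbative. For $g_{zz2}=0.05$ alone, the parton cross-section at 1.3 TeV is about 0.3 pb, four orders of magnitude below $4\pi/Q^2$. Unitarity of $ZZ\to ZZ$ depends also on quartic vertices, which do not enter this process, so we draw no bound from it.

## CONCLUSIONS

For any state produced through a virtual photon or Z, the hadronic rate is confined by the e⁺e⁻ rate at the same energy to the interval (9). Both ends of this interval are attained in the model of [2].

For the 60 GeV resonance, inequality (16) bounds the fiducial di-photon rate at the LHC from below by the observed number of muon pairs. In the parton model, with the stated isolation efficiency, it gives $|g_{zz2}|\sqrt{Br(R\to\gamma\gamma)}<0.05$ with all other couplings free.

This is 11 times below the value quoted in [2], which reduces the corresponding term in the rate by a factor of 130. It is 4–6 times below the model-independent LEP bound, a factor of 15–37 in rate. The bound obtained on $g_{zz3}$ is only comparable with the LEP one, and for $g_{zz1}$ LEP remains stronger.

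## References

1. L3 Collab., O. Adriani et al., Phys. Lett. B 295 (1992) 337.
2. V.A. Litvin, S.R. Slabospitsky and A.V. Shvorob, *Anomalous di-photon production at LEP: possible consequences at FNAL hadron collider*, arXiv preprint, July 1994.
3. OPAL Collab., G. Abbiendi et al., Phys. Lett. B 544 (2002) 44, hep-ex/0207027.
4. LEP Higgs Working Group, LHWG Note 2001-08, hep-ex/0107035.
5. O.J.P. Éboli, M.C. Gonzalez-Garcia, S.M. Lietti and S.F. Novaes, hep-ph/9802408.
6. G. Brooijmans et al., *Les Houches 2017: New Physics Working Group Report*, arXiv:1803.10379, contribution on light scalars.
7. A. Mariotti, D. Redigolo, F. Sala and K. Tobioka, arXiv:1710.01743.
8. ATLAS Collab., JHEP 07 (2023) 155, arXiv:2211.04172.
9. CMS Collab., arXiv:2603.03250.
10. T. Han and S. Willenbrock, Phys. Lett. B 273 (1991) 167; O. Brein, A. Djouadi and R. Harlander, Phys. Lett. B 579 (2004) 149.
11. M. Carena, A. Daleo, B.A. Dobrescu and T.M.P. Tait, Phys. Rev. D 70 (2004) 093009.
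12. J. Ellis, V. Sanz and T. You, arXiv:1303.0208; G. Isidori and M. Trott, arXiv:1307.4051; S. Knapen, arXiv:2607.12004.
13. K. Hagiwara and M.L. Stong, Z. Phys. C 62 (1994) 99.
14. CMS Collab., JHEP 06 (2018) 120, arXiv:1803.06292.
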